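# A short proof of the Lee–Park theorem on the regularity of finite schemes, with the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Park proved that if the Castelnuovo–Mumford regularity of a finite scheme is close to Kwak's upper bound, then it is attained on a unique rational normal curve. We give a short proof by linear algebra in the coordinate ring of the scheme. The proof works in every characteristic and under a weaker numerical hypothesis, which we show is sharp.

## 1. Introduction

Let $K$ be an algebraically closed field. For a finite scheme $Y\subset\mathbb P^n$, write $|Y|$ for its length and $\langle Y\rangle$ for its linear span. All intersections are scheme-theoretic.

Throughout, $\Gamma\subset\mathbb P^n$ is a nondegenerate finite scheme of length $d\ge n+2$. Let $t=t(\Gamma)$ be the least integer such that some $t$-plane meets $\Gamma$ in length at least $t+2$. Then $1\le t\le n$, and $\Gamma$ is *in linearly general position* if $t=n$.

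### Known results

Kwak [K] proved that
$$\operatorname{reg}\Gamma\le\left\lceil\frac{d-n-1}{t}\right\rceil+2. \tag{1}$$
Lee and Park [LP] described the schemes that come close to this bound. In characteristic zero they proved the following. The numbering is that of their arXiv version.

**(LP1)** [LP, Theorem 1.1]. If $\operatorname{reg}\Gamma\ge\left\lceil\frac{d-n-1}{t+1}\right\rceil+3$, there is a unique $t$-plane $\Lambda$ such that $\Gamma\cap\Lambda$ is nondegenerate and in linearly general position in $\Lambda$, and $\operatorname{reg}(\Gamma\cap\Lambda)=\operatorname{reg}\Gamma$.

**(LP2)** [LP, Theorem 1.4]. Suppose that $t=n\ge2$, $d\ge4n^2+6n+1$, and $\operatorname{reg}\Gamma\ge\left\lceil\frac{d-1}{n+n/(2n+2)}\right\rceil+3$. Let $\rho(\Gamma)$ be the maximum of $|\Gamma\cap C|$ over rational normal curves $C$ of degree $n$. Then a unique such curve satisfies $|\Gamma\cap C|=\rho(\Gamma)$ and $\operatorname{reg}(\Gamma\cap C)=\operatorname{reg}\Gamma$. Moreover $\rho(\Gamma)>d-(m+1)n$, where $m=\left\lceil\frac{d-1}{n}\right\rceil+1-\operatorname{reg}\Gamma$.

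**(LP3)** [LP, Theorem 1.6]. If $\operatorname{reg}\Gamma\ge\left\lceil\frac{d-1}{t+t/(2t+2)}\right\rceil+3$, there are a unique $t$-plane and a unique rational normal curve $C$ in it such that $\operatorname{reg}(\Gamma\cap C)=\operatorname{reg}\Gamma$.

For $t=1$, the existence of the line is due to Lee, Park and Woo [LPW]. For reduced sets in uniform position, results of this kind go back to Trung and Valla [TV] and Nagel [N]; see [LP, Theorem 1.3].

### What is new

We prove one theorem that contains all three statements.

**Theorem.** *Let $K$ have any characteristic, and suppose that*
$$\operatorname{reg}\Gamma\ \ge\ \frac{d-n-1}{t+1}+3. \tag{$*$}$$

*(a) Exactly one $t$-plane $\Lambda$ satisfies $\operatorname{reg}(\Gamma\cap\Lambda)=\operatorname{reg}\Gamma$. The scheme $\Gamma\cap\Lambda$ is nondegenerate and in linearly general position in $\Lambda$.*

*(b) If $(*)$ is strict, exactly one rational normal curve $C\subset\mathbb P^n$ of degree $t$ satisfies $\operatorname{reg}(\Gamma\cap C)=\operatorname{reg}\Gamma$. It spans $\Lambda$, and for every other rational normal curve $C'$ of degree $t$,*
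$$|\Gamma\cap C|\ \ge\ t(\operatorname{reg}\Gamma-2)+2\ >\ |\Gamma\cap C'|.$$

Part (b) improves the denominator $t+\frac{t}{2t+2}$ of (LP2) and (LP3) to $t+1$. For all $n\ge t\ge2$, it can fail when $(*)$ is an equality (Section 6).

The main contribution is the proof. The only earlier proof of (LP1)–(LP3) that I know is the one in [LP]. It finds $\Lambda$ by repeatedly constructing a regularity-preserving hyperplane, and it finds $C$ by two nested iterations with quadrics. It relies on (1) and on two results of Eisenbud and Harris: Castelnuovo's lemma for schemes [EH1] and an intersection bound for rational normal curves [EH2].

We instead choose a single Cayley–Bacharach subscheme $Z\subset\Gamma$ that carries the regularity. A short induction shows that $Z$ spans a $t$-plane. Two applications of an elementary lemma on pencils then produce the equations of a rational normal curve through $Z$. None of the results quoted above is used. The one geometric input is the textbook fact that the ideal of the standard rational normal curve in $\mathbb P^a$ is generated by the quadrics
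$$X_iX_{j+1}-X_{i+1}X_j\qquad(0\le i,j<a). \tag{2}$$

### Credit for the tools

The duality in Section 2 is standard in Cayley–Bacharach theory; see [EGH]. Lemma 1 is the usual residuation by a hyperplane. The induction in Proposition 2 extends the argument of Levinson and Ullery [LU] that small Cayley–Bacharach sets are collinear. Lemma 3 is a special case of Kronecker's normal form for pencils.

Proposition 4 is modelled on Castelnuovo's lemma and on its analogues for codes, due to Mirandola and Zémor [MZ], and for Steiner bundles, due to Vallès [V]. For reduced sets, Li and Liu [LL] recently used products of subspaces and the same duality to bound the size and Hilbert function of minimal Cayley–Bacharach sets.

## 2. Cayley–Bacharach subschemes

Fix an affine chart $\mathbb A^n$ containing $\Gamma$. For a subscheme $Y\subset\Gamma$, let $A_Y$ be its coordinate ring, and let $V_Y\subset A_Y$ be the image of the polynomials of degree at most $1$. Then $V_Y$ contains $1$, generates the algebra $A_Y$, and has dimension $\dim\langle Y\rangle+1$.

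A product of subspaces means the span of the products of their elements. Thus $V_Y^k$ is the image of the polynomials of degree at most $k$. For $k\ge0$ we have $H^1(\mathcal I_Y(k))\cong A_Y/V_Y^k$, so
$$\operatorname{reg}Y\ge k+2\iff V_Y^k\ne A_Y .$$

Define
$$\delta(Y)=\dim A_Y/V_Y=|Y|-\dim\langle Y\rangle-1,$$
with $\dim\langle\emptyset\rangle=-1$. If $Y'\subset Y$, then $A_Y/V_Y$ surjects onto $A_{Y'}/V_{Y'}$, so $\delta(Y')\le\delta(Y)$. We have $\delta(\Gamma)=d-n-1$. The definition of $t$ gives
$$\dim\langle Y\rangle<t\ \Longrightarrow\ \delta(Y)=0. \tag{3}$$

**Definition.** Let $k\ge0$. A nonempty subscheme $Z\subset\Gamma$ is $\mathrm{CB}_k$ if there is a linear functional $\lambda:A_Z\to K$ whose kernel contains $V_Z^k$ but contains no nonzero ideal.

The last condition says that the bilinear form $(b,c)\mapsto\lambda(bc)$ on $A_Z$ is nondegenerate. For $Y\subset\Gamma$,
$$\operatorname{reg}Y\ge k+2\iff Y\text{ contains a }\mathrm{CB}_k\text{ subscheme}. \tag{4}$$
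Indeed, given a nonzero functional on $A_Y$ that kills $V_Y^k$, divide $A_Y$ by the largest ideal in its kernel. Conversely, the functional of a $\mathrm{CB}_k$ subscheme pulls back to a nonzero functional on $A_Y$ that kills $V_Y^k$.

## 3. The linear span

**Lemma 1.** *Let $Z$ be $\mathrm{CB}_k$ with $k\ge1$, and put $s=\dim\langle Z\rangle$. Let $Y\subset Z$ be a possibly empty subscheme with $\dim\langle Y\rangle<s$. Then $Z$ contains a $\mathrm{CB}_{k-1}$ subscheme $Z'$ such that*
$$|Z|\ge|Z'|+s+\delta(Y).$$

*Proof.* Using a composition series, enlarge $Y$ inside $Z$ one unit of length at a time. At each step the dimension of the span grows by at most one. So we reach a subscheme $Y'$ with $\dim\langle Y'\rangle=s-1$. Choose $0\ne\ell\in V_Z$ vanishing on $Y'$. Then
$$\dim A_Z/\ell A_Z\ge|Y'|=s+\delta(Y')\ge s+\delta(Y).$$

Define $Z'$ by $A_{Z'}=A_Z/\operatorname{Ann}(\ell)$. Then $|Z'|=\dim\ell A_Z>0$, and the inequality follows. The functional $b\mapsto\lambda(\ell b)$ on $A_{Z'}$ kills $V_{Z'}^{k-1}$. Its bilinear form is nondegenerate, because $\lambda(\ell bA_Z)=0$ forces $\ell b=0$. ∎

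**Proposition 2.** *Let $Z$ be $\mathrm{CB}_k$, and put $s=\dim\langle Z\rangle$.*

*(i) $|Z|\ge tk+2$.*

*(ii) If $k\ge1$, then $s\ge t$ and $\delta(Z)\ge t(k-1)+1$.*

*(iii) If $k\ge1$ and $s>t$, then $\delta(Z)>(t+1)(k-1)$.*

*Proof.* We use induction on $k$. For $k=0$, the nonzero functional $\lambda$ kills $1$, so $|Z|\ge2$.

Let $k\ge1$. Since $\lambda$ kills $V_Z$, we have $\delta(Z)>0$, so $s\ge t$ by (3). For any $Y\subset Z$ with $\dim\langle Y\rangle<s$, Lemma 1 and (i) for $k-1$ give
$$\delta(Z)\ge t(k-1)+1+\delta(Y). \tag{5}$$
Taking $Y=\emptyset$ proves (ii). Part (i) follows because $|Z|=\delta(Z)+s+1$.

For $k=1$, part (iii) only says that $\delta(Z)>0$. Let $k\ge2$ and $s>t$, and take $Z'$ from Lemma 1 with $Y=\emptyset$. If $\dim\langle Z'\rangle>t$, then (iii) for $Z'$ gives
$$\delta(Z)\ge|Z'|-1=\delta(Z')+\dim\langle Z'\rangle>(t+1)(k-2)+(t+1).$$
Otherwise $\dim\langle Z'\rangle\le t<s$, and we may take $Y=Z'$ in (5). With (ii) for $Z'$, this gives
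$$\delta(Z)\ge t(k-1)+t(k-2)+2\ge t(k-1)+k>(t+1)(k-1).\qquad∎$$

By (4), part (ii) with $k=\operatorname{reg}\Gamma-2$ gives $d-n-1>t(k-1)$. This reproves (1).

## 4. The curve

**Lemma 3.** *Let $\alpha,\beta:U\to W$ be linear maps with $\dim U=a+1$ and $\dim(\alpha U+\beta U)\le a+2$. Suppose that every nontrivial linear combination of $\alpha$ and $\beta$ is injective. Then $U$ has a basis $u_0,\dots,u_a$ with $\alpha u_{i+1}=\beta u_i$ for $0\le i<a$.*

*Proof.* The equations impose at most $a(a+2)<(a+1)^2$ linear conditions on $(u_0,\dots,u_a)\in U^{\oplus(a+1)}$, so they have a nonzero solution. Since $\alpha$ is injective, $u_0\ne0$.

Suppose that some $u_j$ with $j\ge1$ lies in $U'=\operatorname{span}(u_0,\dots,u_{j-1})$. Then $\beta U'\subset\alpha U'$, so $\alpha^{-1}\beta$ is an endomorphism of $U'\neq0$. It has an eigenvector, which is killed by $\beta-c\alpha$ for some $c\in K$. This contradicts the hypothesis, so the $u_i$ are independent. ∎

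**Proposition 4.** *Let $Z$ be $\mathrm{CB}_k$ with $k\ge1$. If $\dim\langle Z\rangle=t$ and $|Z|<(t+1)k$, then $Z$ lies on a rational normal curve of degree $t$ in $\langle Z\rangle$.*

*Proof.* Write $A=A_Z$ and $V=V_Z$, so that $\dim V=t+1$. We will find a basis of $V$ in geometric progression.

**Step 1. Multiplication by any nonzero $\ell\in V$ is injective on $V^{k-1}$.**

The subscheme of $Z$ defined by $\ell$ lies in a $(t-1)$-plane, so $A=V+\ell A$ by (3). If $z\in V^{k-1}$ and $\ell z=0$, then
$$zA=zV\subset V^k\subset\ker\lambda.$$
Since $zA$ is an ideal, $z=0$.

**Step 2. Some power $U$ of $V$ satisfies**
$$V\subset U\subset U^2\subset V^{k-1}\qquad\text{and}\qquad\dim UV\le\dim U+t. \tag{6}$$

The spaces $V^{\lfloor k/2\rfloor}$ and $V^{\lceil k/2\rceil}$ are orthogonal for the nondegenerate form $\lambda(bc)$. Hence their dimensions sum to at most $|Z|<(t+1)k$. So $\dim V^e<(t+1)e$ for some $e$ with $0\le e\le\lceil k/2\rceil$. Take the least such $e$. Since $\dim V^0=1$ and $\dim V=t+1$, we have $e\ge2$.

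Put $U=V^{e-1}$. The inclusions in (6) hold because $e-1\ge1$ and $2(e-1)\le k-1$. By minimality, $\dim U\ge(t+1)(e-1)$. Therefore $\dim UV\le(t+1)e-1\le\dim U+t$.

**Step 3. Put $a=\dim U-1\ge1$. There are $f\in A$ and a unit $u\in A$ such that**
$$A=K[f]\qquad\text{and}\qquad U=u\cdot\operatorname{span}(1,f,\dots,f^a).$$

Choose a subscheme $D\subset Z$ of length $t-1$. By (3), the restriction $V\to A_D$ is onto, so its kernel has dimension $2$. Let $x,y$ be a basis of this kernel. The restriction $UV\to A_D$ is also onto, and it kills $xU+yU$. Hence
$$\dim(xU+yU)\le\dim UV-(t-1)\le a+2.$$

By Step 1, Lemma 3 applies to multiplication by $x$ and $y$ on $U$. It gives a basis $u_0,\dots,u_a$ of $U$ with $xu_{i+1}=yu_i$. For $0\le i,j<a$,
$$x\,(u_iu_{j+1}-u_{i+1}u_j)=yu_iu_j-yu_iu_j=0.$$
The expression in parentheses lies in $U^2\subset V^{k-1}$, so it is zero by Step 1.

Since $U$ contains $1$ and generates $A$, the map $(u_0:\dots:u_a)$ embeds $Z$ in $\mathbb P^a$. We have just shown that the image satisfies the equations (2), so it lies on a rational normal curve. Choose a parameter $T$ on this curve for which $T=\infty$ is not a point of $Z$. In suitable linear coordinates the curve is $(1:T:\dots:T^a)$. Then $f=T|_Z$ generates $A$, and the corresponding basis of $U$ is $u,uf,\dots,uf^a$ for a unit $u$.

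**Step 4. The space $V$ has a basis $v,vf,\dots,vf^t$.**

Put $E_i=V+fV+\dots+f^iV$, so that $E_a=u^{-1}UV$. By (6), $\dim E_a\le t+1+a$. Also $E_a\ne A$, because $UV\subset\ker\lambda$.

Every inclusion in the chain
$$V=E_0\subset E_1\subset\dots\subset E_a$$
is strict. Indeed, if $E_i=E_{i+1}$, then $E_i$ contains $1$ and is stable under $f$, so $E_i=K[f]=A$. It follows that
$$\dim(V+fV)\le\dim E_a-(a-1)\le t+2.$$

If $w\in V$ and $fw=cw$ with $c\in K$, then $Kw$ is an ideal of $A=K[f]$ contained in $\ker\lambda$, so $w=0$. Thus Lemma 3 applies to multiplication by $1$ and $f$ on $V$, and it gives the required basis.

Finally, the elements $vf^i$ are the restrictions of homogeneous coordinates $X_0,\dots,X_t$ on $\langle Z\rangle$. They satisfy the equations (2), so $Z$ lies on a rational normal curve in $\langle Z\rangle$. ∎

## 5. Proof of the Theorem

Put $k=\operatorname{reg}\Gamma-2$. Then $(*)$ reads
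$$\delta(\Gamma)\le(t+1)(k-1). \tag{7}$$
Since $\delta(\Gamma)\ge1$, we have $k\ge2$.

**Existence.** By (4), $\Gamma$ contains a $\mathrm{CB}_k$ subscheme $Z$, and every scheme between $Z$ and $\Gamma$ has regularity $k+2$. Since $\delta(Z)\le\delta(\Gamma)$, Proposition 2 and (7) show that $\Lambda=\langle Z\rangle$ is a $t$-plane. The scheme $\Gamma\cap\Lambda$ contains $Z$, so it spans $\Lambda$ and has regularity $k+2$. It is in linearly general position in $\Lambda$ by (3).

If (7) is strict, then $|Z|=\delta(Z)+t+1<(t+1)k$. By Proposition 4, $Z$ lies on a rational normal curve $C\subset\Lambda$ of degree $t$. Hence $\operatorname{reg}(\Gamma\cap C)=k+2$, and $|\Gamma\cap C|\ge tk+2$ by Proposition 2(i).

**Uniqueness.** Let $Y_1,Y_2\subset\Gamma$ be any two subschemes of regularity $k+2$, with ideals $I_1,I_2\subset A_\Gamma$. By (4) and Proposition 2(ii), $\delta(Y_i)\ge t(k-1)+1$.

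The subspace $V_\Gamma+I_i$ has codimension $\delta(Y_i)$ in $A_\Gamma$. The sum of these two subspaces has codimension $\delta(Y_1\cap Y_2)$, and their intersection contains $V_\Gamma$. Therefore
$$\delta(Y_1\cap Y_2)\ge\delta(Y_1)+\delta(Y_2)-\delta(\Gamma)\ge(t-1)(k-1)+2\ge t+1.$$
By (3), the span of $Y_1\cap Y_2$ has dimension at least $t$. Consequently $|Y_1\cap Y_2|\ge2t+2$.

Two distinct $t$-planes meet in dimension less than $t$, so $\Lambda$ is unique. Two distinct rational normal curves of degree $t$ meet in length at most $2t$, because some quadric contains one but not the other. So $C$ is unique.

Finally, suppose that a rational normal curve $C'$ of degree $t$ has $|\Gamma\cap C'|\ge tk+2$. Since $h^0(\mathcal O_{C'}(k))=tk+1$, forms of degree $k$ cannot surject onto $A_{\Gamma\cap C'}$. Thus $\operatorname{reg}(\Gamma\cap C')=k+2$, and $C'=C$. ∎

### Deduction of the Lee–Park statements

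Since the regularity is an integer, the hypothesis of (LP1) is equivalent to $(*)$. So (LP1) follows from (a).

The hypotheses of (LP2) and (LP3) make $(*)$ strict, because
$$\frac{d-1}{t+\frac{t}{2t+2}}>\frac{d-n-1}{t+1}.$$
So (b) gives (LP3). For $t=n$ it gives the unique curve of (LP2), with $\rho(\Gamma)=|\Gamma\cap C|\ge nk+2$. Since $m+1=\left\lceil\frac{d-1}{n}\right\rceil-k$, we obtain the remaining assertion:
$$d-(m+1)n\le nk+1<\rho(\Gamma).$$

We also recover [LP, Corollary 1.5], with $d>(n+1)^2$ in place of $d\ge4n^2+6n+1$.

**Corollary.** *Let $\Gamma$ be in linearly general position, with $d>(n+1)^2$. Write $d=nq+r+2$ with $0\le r<n$. Then equality holds in (1) if and only if $\rho(\Gamma)\ge d-r$.*

*Proof.* The right side of (1) is $q+2$. We have $q\ge n+2>r+2$, so $d<(n+1)q$. Hence, if $\operatorname{reg}\Gamma=q+2$, then $(*)$ is strict, and (b) gives $\rho(\Gamma)\ge nq+2=d-r$. Conversely, if $|\Gamma\cap C|\ge nq+2>h^0(\mathcal O_C(q))$, then $\operatorname{reg}\Gamma\ge q+2$. ∎

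## 6. Sharpness

**Proposition 5.** *Let $n\ge t\ge2$ and $k\ge3$. There is a nondegenerate finite set $\Gamma\subset\mathbb P^n$ with $t(\Gamma)=t$ and $\operatorname{reg}\Gamma=k+2$, for which $(*)$ is an equality and no rational normal curve $C$ of degree $t$ satisfies $\operatorname{reg}(\Gamma\cap C)=\operatorname{reg}\Gamma$.*

*Proof.* Let $E$ be an elliptic normal curve of degree $t+1$ in a $t$-plane $\Lambda$. It is a plane cubic if $t=2$ and an intersection of quadrics if $t\ge3$. In either case it is cut out by cubics.

Let $Z$ be a general divisor in $|\mathcal O_E(k)|$, of degree $N=(t+1)k$. Any $N-1$ of its points can be chosen freely. So its points are distinct, and no $t+1$ of them lie in a hyperplane of $\Lambda$. The restriction
$$H^0(\mathcal O_E(k))\to H^0(\mathcal O_Z(k))$$
is a map between $N$-dimensional spaces with nonzero kernel. It is therefore not onto, and $\operatorname{reg}Z\ge k+2$.

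Form $\Gamma$ by adding to $Z$ a set of $n-t$ points which, together with $\Lambda$, span $\mathbb P^n$. The added points occur in no linear relation among the points of $\Gamma$. Hence $t(\Gamma)=t$, and $d-n-1=(t+1)(k-1)$.

Let $C$ be a rational normal curve of degree $t$. If $C\subset\Lambda$, then $|\Gamma\cap C|\le|E\cap C|\le3t$. Otherwise $\langle C\rangle$ contains at most $t$ points of $Z$, so $\Gamma\cap C$ is linearly independent and has at most $t+1$ points. In both cases $|\Gamma\cap C|<tk+2$. By (4) and Proposition 2(i),
$$\operatorname{reg}(\Gamma\cap C)<k+2\le\operatorname{reg}\Gamma.$$
By part (b) of the Theorem, $(*)$ cannot be strict. Thus $\operatorname{reg}\Gamma=k+2$, and $(*)$ is an equality. ∎
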